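\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[Reversal, mutation and the solvable filtration]
{Reversal, mutation and the solvable filtration of knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that string reversal acts nontrivially on the quotient
$\F_n/\F_{n.5}$ of the Cochran--Orr--Teichner filtration for every
$n\ge1$. In fact the classes of the knots $K\cs -K^r$ span a subgroup
of infinite rank. For every $n\ge2$ we also construct ribbon knots
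whose positive mutants span a subgroup of infinite rank in
$\F_n/\F_{n.5}$. Thus both operations can change the topological
concordance class of a knot in ways that Casson--Gordon invariants
cannot detect. The proofs use von Neumann $\rho$-invariants associated
with subnormal series that treat $t$ and $t^{-1}$ differently.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Let $K$ be an oriented knot in $S^3$. Changing the orientation of $K$,
but not that of $S^3$, gives the \emph{reverse} $K^r$. The reverse of
the mirror image of $K$ is denoted by $-K$. The knot $K\cs -K$ is
ribbon, so $-K$ is the inverse of $K$ in the concordance group, and
$K$ is concordant to its reverse exactly when $K\cs -K^r$ is slice. We
work in the topological, locally flat category. All our constructions
are smooth, so the results hold in the smooth category too.

Suppose that the boundary of a $3$-ball meets $K$ in four points. If
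the ball is turned through the angle $\pi$ so that these points are
permuted freely, the resulting knot is a \emph{mutant} of $K$. One of
the three possible rotations takes incoming points to incoming points,
and it produces a \emph{positive mutant}.

Neither operation changes the algebraic concordance class. The first
knots not concordant to their reverses were found by
Livingston~\cite{Liv}, using the invariants of Casson and
Gordon~\cite{CG}; see also~\cite{Naik}. Kearton~\cite{Kea} observed
that $K\cs -K^r$ is a mutant of $K\cs -K$, and concluded that mutation
can change the concordance class. Kirk and Livingston proved the same
for positive mutation~\cite{KL99,KL01}, and S.-G.~Kim and Livingston
studied the effect on the $4$-genus~\cite{SKL}. More recently
T.~Kim~\cite{Kim} used metabelian von Neumann $\rho$-invariants to
show that the rational concordance group has infinite rank modulo the
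classes fixed by reversal. All of these obstructions come from
metabelian covers. In the smooth category there are also the results
of T.~Kim and Livingston on reversal~\cite{TKL} and of Piccirillo on
the Conway knot~\cite{Pic}, but these concern topologically slice
knots.

Metabelian covers see only the beginning of the topological
concordance group. Cochran, Orr and Teichner~\cite{COT} filtered this
group by the subgroups
\[
\F_0\supset\F_{0.5}\supset\F_1\supset\F_{1.5}\supset\F_2\supset\cdots
\]
of \emph{$(h)$-solvable} knots, and showed that the Casson--Gordon
obstructions vanish on $\F_{1.5}$. Each quotient $\F_n/\F_{n.5}$ is
infinite by Cochran and Teichner~\cite{CT}, and has infinite rank by
Cochran, Harvey and Leidy~\cite{CHL09}. Reversal preserves the
filtration. To our knowledge, it has been open whether reversal acts
nontrivially on any of these quotients with $n\ge2$, and whether a
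mutant of a slice knot can represent a nonzero element of one of them.
We answer both questions for all such $n$.

\begin{thm}
\label{thm:reversal}
For every $n\ge1$ there are $(n)$-solvable knots $K_1,K_2,\dots$ of
genus one such that no nontrivial integral linear combination of the
knots $K_m\cs -K_m^r$ is $(n.5)$-solvable, or even rationally
$(n.5)$-solvable.
\end{thm}

In particular, $\F_n/\F_{n.5}$ has infinite rank modulo the classes
fixed by reversal. The case $n=1$ is essentially the theorem of
T.~Kim. By Kearton's observation, the knots $K_m\cs -K_m^r$ are
mutants of ribbon knots, but the mutation involved is not positive.
Our second result removes this defect.

\begin{thm}
\label{thm:mutation}
For every $n\ge2$ there are $(n)$-solvable knots $N_1,N_2,\dots$, each
obtained from a ribbon knot by a single positive mutation, such that
no nontrivial integral linear combination of them is $(n.5)$-solvable,
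or even rationally $(n.5)$-solvable.
\end{thm}

A knot which is slice in a rational homology ball is rationally
$(h)$-solvable for all $h$. Hence both families remain linearly
independent in the rational concordance group.

Our examples are iterated satellites of the kind introduced
in~\cite{CHL09}, with one stage modelled on the genus one examples
of~\cite{Liv,Kim}. As in~\cite{CT,CHL09}, we show that some of the
innermost companions contribute to a $\rho$-invariant, and we make
their signatures dominate a Cheeger--Gromov bound. The difficulty is
that $K$ and $K^r$ have the same zero surgery, so that in $K\cs -K^r$
every companion is accompanied by another of opposite signature. We
arrange that the companions of positive signature lie behind curves
annihilated by a polynomial $p(t)$, and those of negative signature
behind curves annihilated by $p(t^{-1})$. We then choose a solvable
cover in which only one of the two kinds survives. The device of
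discarding selected torsion from a derived series is due to Cochran,
Harvey and Leidy~\cite{CHL11}. For Theorem~\ref{thm:mutation} it must
be applied below the metabelian level, where each connected summand
has its own variable $t$, and we have to prove that none of these
variables is conjugate to the inverse of any of them.

Section~\ref{sec:linking} collects the tools. In
Section~\ref{sec:reversal} we construct the examples, prove the main
lemma and deduce Theorem~\ref{thm:reversal}.
Theorem~\ref{thm:mutation} is proved in Section~\ref{sec:mutation}.

\section{Solutions and equivariant linking numbers}
\label{sec:linking}

We first fix notation and state the results that we quote. For a knot
$K$, let $X_K$ be its exterior and $M_K$ its zero surgery. Let
$\Lambda=\Q[t^{\pm1}]$. The Alexander module $\A(K)=H_1(X_K;\Lambda)$
carries the nonsingular hermitian Blanchfield form $\Bl_K$, with
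values in $\Q(t)/\Lambda$. Forms are linear in the first variable. The
derived series of a group is indexed so that $G^{(0)}=G$. A group is
\emph{PTFA} if it has a finite normal series with torsion-free abelian
quotients.

A \emph{rational $(n)$-solution} for $K$ is a compact connected
oriented $4$-manifold $V$ with boundary $M_K$ which has the following
properties, where $G=\pi_1(V)$. The map $H_1(M_K;\Q)\to H_1(V;\Q)$ is
an isomorphism, and there are classes
\[
\ell_1,\dots,\ell_r,e_1,\dots,e_r\in H_2(V;\Q[G/G^{(n)}])
\]
which project to a basis of $H_2(V;\Q)$ and have equivariant
intersection numbers $\ell_i\cdot\ell_j=0$ and
$\ell_i\cdot e_j=\delta_{ij}$. It is a \emph{rational
$(n.5)$-solution} if, in addition, the $\ell_i$ lift to classes over
$\Q[G/G^{(n+1)}]$ whose intersection numbers
vanish~\cite[Section~4]{COT}. A knot is \emph{rationally
$(h)$-solvable} if it has a rational $(h)$-solution. Every
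$(h)$-solvable knot is rationally $(h)$-solvable.

Let $\eta$ be an unknotted curve in $S^3$, disjoint from a knot $R$
and having linking number zero with it. The satellite $R(\eta;J)$ is
formed by replacing a tubular neighborhood of $\eta$ with $X_J$, so
that the meridian of $J$ becomes the longitude of $\eta$ and the
longitude of $J$ becomes a meridian of $\eta$. The same can be done
along each component of a trivial link. If $\eta$ is a meridian of a
band of a Seifert surface, the effect is to tie the band into $J$ with
zero framing. This leaves the Seifert matrix unchanged, and hence also
the Alexander module, the Blanchfield form and the classes of the band
meridians.

Let $\rho(M,\phi)$ be the von Neumann $\rho$-invariant~\cite{ChG} of a
closed oriented $3$-manifold $M$ and a homomorphism $\phi$ defined on
$\pi_1(M)$. Let $\rho_0(J)$ be the average of the Levine--Tristram
signature function of $J$ over the unit circle. It is unchanged by
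reversal and changes sign under reflection. We use four known facts.

\begin{enumerate}
\item[(A)] If $R$ is $(n)$-solvable, $\eta\in\pi_1(X_R)^{(n)}$ and $J$
has Arf invariant zero, then $R(\eta;J)$ is
$(n)$-solvable~\cite[Proposition~3.1]{COT2}.

\item[(B)] Let $\Gamma$ be PTFA with $\Gamma^{(n+1)}=1$. If
$\phi\colon\pi_1(M_K)\to\Gamma$ extends over a rational
$(n.5)$-solution, then $\rho(M_K,\phi)=0$~\cite[Theorem~4.2]{COT}.

\item[(C)] Let $K=R(\eta;J)$, let $\Gamma$ be PTFA, and suppose that
$\phi\colon\pi_1(M_K)\to\Gamma$ has abelian image on $\pi_1(X_J)$.
Then $\phi$ induces a homomorphism $\phi'$ on $\pi_1(M_R)$ which
agrees with $\phi$ away from $X_J$, and
\[
\rho(M_K,\phi)=\rho(M_R,\phi')+\epsilon\rho_0(J),
\]
where $\epsilon=1$ if $\phi(\eta)\ne1$ and $\epsilon=0$
otherwise~\cite[Proposition~3.2]{COT2}, \cite[Lemma~2.3]{CHL09}.

\item[(D)] There is a universal constant $C>0$ such that
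$|\rho(M_K,\phi)|\le C\,c(K)$ for all $K$ and $\phi$, where $c(K)$ is
the crossing number. This is Cha's linear form of the Cheeger--Gromov
bound~\cite[Theorem~1.9]{Cha}.
\end{enumerate}

For the remainder of the section, let $V$ be a rational $(n)$-solution
with boundary $M$, and let $G=\pi_1(V)$. We call a sequence
$G=G_0\supset G_1\supset G_2\supset\cdots$ of normal subgroups of $G$
\emph{admissible} if $G_1$ is the kernel of $G\to H_1(V;\Q)$ and each
$G_j/G_{j+1}$ is torsion-free abelian. The term $G_{j+1}$ is
\emph{standard} if it is the kernel of $G_j\to H_1(G_j;\Q)$. We write
$\Gamma_j=G/G_j$. This group is PTFA, it satisfies $\Gamma_j^{(j)}=1$,
and
\[
H_1(V;\Q\Gamma_j)=H_1(G_j;\Q),
\]
with $\Gamma_j$ acting by conjugation. The group $\Gamma_1$ is
infinite cyclic, and the meridian of the knot is nontrivial in it.

Fix $j$ with $1\le j\le n$ and put $\Gamma=\Gamma_j$. The ring
$\Q\Gamma$ is an Ore domain; let $\K$ be its skew field of fractions.
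If a finite connected complex with first Betti number one has a
nontrivial homomorphism from its fundamental group to $\Gamma$, then
its homology over $\K$ vanishes in degrees $0$ and
$1$~\cite[Propositions~2.5, 2.9 and~2.11]{COT}. Applying this to $M$
and $V$ and using duality, we find that $H_*(M;\K)=0$ and that
$H_*(V;\K)$ is concentrated in degree two. Since
$H_3(V;\Q)\cong H^1(V,M;\Q)=0$, it follows that
\begin{equation}
\label{eq:rank}
\dim_\K H_2(V;\K)=\chi(V)=2r.
\end{equation}

Let $x$ and $y$ be disjoint $1$-cycles in $M$ with coefficients in
$\Q\Gamma$. Choose a $2$-chain $F$ in $M$ over $\K$ with
$\partial F=x$, and set $\lk(x,y)=F\cdot y\in\K$. This does not depend
on $F$, because $H_2(M;\K)=0$. It satisfies
$\lk(ax,by)=a\lk(x,y)\bar b$ for $a,b\in\Q\Gamma$. The next lemma is a
form of the self-annihilation theorem~\cite[Theorem~4.4]{COT}; compare
\cite[Section~6]{CHL09}. We give a direct proof.

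\begin{lem}
\label{lem:integral}
If $x$ and $y$ both vanish in $H_1(V;\Q\Gamma)$, then
$\lk(x,y)\in\Q\Gamma$.
\end{lem}

\begin{proof}
Since $\Gamma^{(n)}=1$, the $\ell_i$ and $e_i$ define classes over
$\Q\Gamma$. Their intersection matrix has the form
$\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, which is
invertible over $\Q\Gamma$. By~\eqref{eq:rank} they form a basis of
$H_2(V;\K)$. Call a class in $H_2(V;\K)$ integral if its intersection
numbers with all $\ell_i$ and $e_i$ lie in $\Q\Gamma$. An integral
class is a $\Q\Gamma$-linear combination of the basis, so any two
integral classes have intersection number in $\Q\Gamma$.

We may use general position for chains, since $V$ is smoothable away
from an interior point~\cite{FQ}. Take a collar $M\times[0,1]$ with
$M\times0=\partial V$. Choose $2$-chains $U$ and $U'$ in $V$ over
$\Q\Gamma$ which bound $x\times\frac12$ and $y\times0$, and which meet
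the collar in $x\times[\frac12,1]$ and $y\times[0,1]$, respectively.
Choose chains $F$ and $F'$ in $M$ over $\K$ bounding $x$ and $y$. The
cycles
\[
z=U-F\times\tfrac12,\qquad z'=U'-F'\times0
\]
are integral, because $\ell_i$ and $e_i$ can be represented outside
the collar. Hence $z\cdot z'\in\Q\Gamma$. On the other hand
$z\cdot z'=U\cdot U'\pm F\cdot y$, and $U\cdot U'\in\Q\Gamma$.
\end{proof}

The linking numbers that we need can be computed inside knot
exteriors. Suppose that $X_J$ is embedded in $M$, preserving
orientation, and that the image of $\pi_1(X_J)$ in $\Gamma$ is
infinite cyclic, generated by the image $t$ of the meridian. The
induced cover of $X_J$ is a disjoint union of copies of its infinite
cyclic cover. We lift null-homologous curves of $X_J$ to one fixed
copy. If $x$ is such a curve, then $\Delta_J(t)x$ bounds in that copy.
Consequently:
\begin{enumerate}
\item[(L1)] if $y$ is another such curve, disjoint from $x$, then
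$\lk(x,y)$ lies in $\Q(t)\subset\K$ and represents $\Bl_J(x,y)$;
\item[(L2)] if $y$ is a cycle disjoint from $X_J$, then $\lk(x,y)=0$;
\item[(L3)] any element of $\Lambda$ annihilating $x$ in $\A(J)$ also
annihilates it in $H_1(V;\Q\Gamma)$.
\end{enumerate}
We also note the following algebraic fact, which is seen by splitting
$v$ according to the right cosets of $B$.
\begin{enumerate}
\item[(L4)] If $B$ is a subgroup of $\Gamma$, $0\ne a\in\Q B$,
$v\in\Q\Gamma$ and $av\in\Q B$, then $v\in\Q B$.
\end{enumerate}
In particular $\Q(t)\cap\Q\Gamma=\Lambda$.

\begin{lem}
\label{lem:depth}
Let $j\ge1$. Suppose that $X_J\subset M$ has its meridian in
$G_{j-1}$, and let $x$ be a null-homologous curve in $X_J$.
\begin{enumerate}
\item The image of $\pi_1(X_J)$ lies in $G_{j-1}$, and $x\in G_j$.
\item If $j\le n$, the meridian is not in $G_j$, and
$\Bl_J(x,x)\ne0$, then $x$ is nonzero in $H_1(G_j;\Q)$. Thus
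$x\notin G_{j+1}$ if $G_{j+1}$ is standard.
\end{enumerate}
\end{lem}

\begin{proof}
The meridian normally generates $\pi_1(X_J)$, and $x$ lies in the
commutator subgroup of this group. This gives~(1). Under the
hypotheses of~(2), the image of $\pi_1(X_J)$ in $\Gamma_j$ is
therefore infinite cyclic. Let $x'$ be a parallel copy of $x$. By (L1)
and (L4), $\lk(x,x')\notin\Q\Gamma_j$. Now apply
Lemma~\ref{lem:integral}.
\end{proof}

The proof of (1) applies to any normal series with abelian quotients,
for example to the derived series of a knot group.

\section{Reversal and the $\rho$-invariants}
\label{sec:reversal}

The examples are built from two patterns. For the first, let $E$ be
the figure eight knot, with its usual genus one Seifert surface in
disk-band form. Let $\eta$ be a meridian of one band. We regard $\eta$
as a curve in the complement of the ribbon knot $E\cs -E$, and define
\[
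D(J)=(E\cs -E)(\eta;J).
\]
The Seifert matrix of $E$ is nonsingular, so $\eta$ is nonzero in the
simple module $\A(E)=\Lambda/(t^2-3t+1)$ and generates it. Since the
Blanchfield form is nonsingular, $\Bl_E(\eta,\eta)\ne0$. Choose a
representative $w(t)\in\Q(t)$ of this value. Then $w(t)$ represents
$\Bl_{D(J)}(\eta,\eta)$ for every $J$, and it has a pole at the
positive real number $(3+\sqrt5)/2$.

For the second pattern, let $m\ge1$. Let $R_m$ be the boundary of a
genus one surface with two unknotted, untwisted bands and Seifert
matrix $\left(\begin{smallmatrix}0&m+1\\ m&0\end{smallmatrix}\right)$.
This is a ribbon knot. Put
\[
p_m(t)=mt-(m+1).
\]
The presentation given by the Seifert matrix shows that
\[
\A(R_m)=\Lambda/(p_m(t))\oplus\Lambda/(p_m(t^{-1})),
\]
where the summands are generated by the two band meridians. We call
them $\alpha$ and $\beta$, in this order. The value
$\Bl(\alpha,\alpha)$ is annihilated by the coprime polynomials
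$p_m(t)$ and $p_m(t^{-1})$, so it is zero. By nonsingularity,
\begin{equation}
\label{eq:bl}
\Bl(\alpha,\beta)=\frac{\kappa_m}{p_m(t)}
\qquad\text{for some }\kappa_m\in\Q-\{0\}.
\end{equation}

Fix integers $0\le d<n$ and put $k=n-d$. We will take $d=0$ for
Theorem~\ref{thm:reversal} and $d=1$ for Theorem~\ref{thm:mutation}.
For a knot $J$, define
\begin{align*}
K(m,J)&=R_m\bigl(\alpha,\beta;\,D^{k-1}(J),\,D^{k-1}(-J)\bigr),\\
L(m,J)&=K(m,J)\cs -K(m,J)^r,\\
N(m,J)&=D^d\bigl(L(m,J)\bigr).
\end{align*}
Let $c_m>0$ be the crossing number of $N(m,\text{unknot})$. Choose a
knot $J_m$ with Arf invariant zero such that
\begin{equation}
\label{eq:large}
\rho_0(J_m)>2^{m+1}C\,c_m.
\end{equation}
A connected sum of a large even number of trefoils of the appropriate
handedness will do. We write $K_m$, $L_m$ and $N_m$ for the three
knots obtained with $J=J_m$. The knot $K_m$ has genus one.

The summand $-K_m^r$ of $L_m$ is the mirror image of $K_m$, with the
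string orientation carried along by the reflection. A reflection
changes the sign of linking numbers, so it interchanges the actions of
$t$ and $t^{-1}$ on the Alexander module. Let $\alpha^*$ and $\beta^*$
be the mirror images of $\alpha$ and $\beta$. We call
$\alpha,\beta,\alpha^*,\beta^*$ the \emph{marked curves} of $X_{L_m}$.
Each of them is the meridian of the outermost of $k$ nested knot
exteriors. We call the knot corresponding to the innermost one the
\emph{seed} of the marked curve. We have the following table.
\begin{equation}
\label{eq:table}
\begin{array}{c|c|c}
\text{marked curve}&\text{annihilator in }\A(L_m)&
\rho_0\text{ of the seed}\\ \hline
\alpha,\ \beta^*&p_m(t)&\rho_0(J_m)\\
\beta,\ \alpha^*&p_m(t^{-1})&-\rho_0(J_m)
\end{array}
\end{equation}
Thus the annihilator determines the sign.

\begin{lem}
\label{lem:solvable}
The knot $N_m$ is $(n)$-solvable, and $K_m$ is $(k)$-solvable.
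\end{lem}

\begin{proof}
If all four seeds are replaced by unknots, $N_m$ becomes a slice knot,
since its patterns and companions are then all slice. Put the seeds
back one at a time. At each step, the curve along which the seed is
inserted lies in the $n$-th derived subgroup of the current knot
group. This follows by applying the argument of
Lemma~\ref{lem:depth}(1) a total of $d+1+(k-1)=n$ times. Hence $N_m$
is $(n)$-solvable by~(A). The same argument applies to $K_m$.
\end{proof}

Now suppose that a nontrivial finite linear combination
$N=\sum a_mN_m$ has a rational $(n.5)$-solution $V$. Put $M=M_N$ and
$G=\pi_1(V)$. Choose an index $i$ at which $2^m|a_m|c_m$ is largest.
After replacing $N$ with $-N$ if necessary, we may assume that
$a_i>0$. Then
\begin{equation}
\label{eq:weights}
\sum_m|a_m|c_m\le\sum_{m\ge1}2^{i-m}a_ic_i=2^ia_ic_i.
\end{equation}

The knot $N$ is a connected sum of $\sum|a_m|$ knots of the form
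$\pm N_m$. We index these summands by $s$, and write $m(s)$ for the
corresponding value of $m$. Let $I$ be the set of the $a_i$ indices
with $m(s)=i$. The exteriors $Z_s$ of the summands embed disjointly in
$M$, and their meridians are meridians of $N$. Inside $Z_s$ is a copy
$Y_s$ of the exterior of $L_{m(s)}$, reflected if $a_{m(s)}<0$. When
$d=0$ we have $Y_s=Z_s$. We denote the marked curves of $Y_s$ by
$\alpha_s,\beta_s,\alpha_s^*,\beta_s^*$.

Let $G_0\supset\dots\supset G_{d+1}$ be the admissible sequence all of
whose terms are standard. The group $A=G_d/G_{d+1}$ is a torsion-free
abelian normal subgroup of $\Gamma_{d+1}$. The meridian of $Z_s$ is
not in $G_1$. Applying Lemma~\ref{lem:depth} to the $d$ successive
copies of $\eta$, we see that the meridian of $Y_s$ represents a
nontrivial element
\[
t_s\in A,
\]
and that $t_s$ generates the image of $\pi_1(Y_s)$ in $\Gamma_{d+1}$.
Here a base path for each $Y_s$ is fixed once and for all. The main
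step in both theorems is the following.

\begin{lem}
\label{lem:main}
There are $s,s'\in I$, possibly equal, such that $t_s$ is conjugate to
$t_{s'}^{-1}$ in $\Gamma_{d+1}$.
\end{lem}

\begin{proof}
Suppose not. Write $\Gamma=\Gamma_{d+1}$ and $H=H_1(V;\Q\Gamma)$.
Since $d+1\le n$, the results of Section~\ref{sec:linking} apply to
$\Gamma$. Let $S$ be the multiplicative subset of the commutative ring
$\Q A$ generated by all $\Gamma$-conjugates of the elements
\[
p_i(t_s^{-1})\quad(s\in I),\qquad
p_{m(s)}(t_s),\ \ p_{m(s)}(t_s^{-1})\quad(s\notin I).
\]
Let $\bar S$ be its image under the involution of $\Q\Gamma$. Both
sets are invariant under conjugation.

\medskip\noindent
\emph{Step 1. If $s\in I$, then no element of $S$ lies in
$p_i(t_s)\Q\Gamma$.}

Let $\sigma\in S$. It is a finite product of factors $p_m(g)$ with
$1\ne g\in A$. Let $B$ be the free abelian group generated by $t_s$
and the elements $g$ that occur. By (L4), it suffices to show that
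$p_i(t_s)$ does not divide $\sigma$ in $\Q B$.

Put $\theta_m=(m+1)/m$. A homomorphism $f\colon B\to\R$ determines a
ring homomorphism $\Q B\to\R$ by $g\mapsto e^{f(g)}$. It annihilates
$p_m(g)$ exactly when $f$ lies on the affine hyperplane
$f(g)=\log\theta_m$. We claim that, for each factor of $\sigma$, this
hyperplane differs from the hyperplane $f(t_s)=\log\theta_i$.

If the two coincide, then $g$ is $\log\theta_m/\log\theta_i$ times
$t_s$ in $B\otimes\R$. This positive ratio must be rational, say $a/b$
in lowest terms. Then $\theta_m^b=\theta_i^a$, so $m^b=i^a$ and
$(m+1)^b=(i+1)^a$. Thus $m$ and $m+1$ are both $a$-th powers, and $i$
and $i+1$ are both $b$-th powers. It follows that $a=b=1$, and hence
that $m=i$ and $g=t_s$. But in a factor with $m=i$, the element $g$ is
conjugate to $t_{s'}^{-1}$ for some $s'\in I$. This contradicts our
assumption and proves the claim.

A real affine hyperplane is not covered by finitely many other
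hyperplanes. So some $f$ annihilates $p_i(t_s)$ but not $\sigma$,
which completes Step~1.

\medskip\noindent
\emph{Step 2. If $s\in I$, then in $H$ either $\alpha_s$ is not
$S$-torsion or $\beta_s$ is not $\bar S$-torsion.}

Otherwise $\sigma\alpha_s=0$ and $\bar\tau\beta_s=0$ in $H$ for some
$\sigma,\tau\in S$. By Lemma~\ref{lem:integral},
$\sigma\lk(\alpha_s,\beta_s)\tau\in\Q\Gamma$. By (L1)
and~\eqref{eq:bl}, $\lk(\alpha_s,\beta_s)$ differs from
$\kappa_i/p_i(t_s)$ by a Laurent polynomial in $t_s$. Since $\sigma$
and $\tau$ commute with $t_s$, we obtain
$\sigma\tau\in p_i(t_s)\Q\Gamma$. This contradicts Step~1.

\medskip\noindent
\emph{Step 3. Extension of the admissible sequence.}

By Step~2, either at least $a_i/2$ of the curves $\alpha_s$ with
$s\in I$ are not $S$-torsion, or at least $a_i/2$ of the curves
$\beta_s$ with $s\in I$ are not $\bar S$-torsion. Put $T=S$ in the
first case and $T=\bar S$ otherwise. Since $T$ is commutative and
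invariant under conjugation, the $T$-torsion elements of $H$ form a
$\Q\Gamma$-submodule $H_T$. Define
\[
G_{d+2}=\ker\bigl(G_{d+1}\longrightarrow
H_1(G_{d+1};\Q)=H\longrightarrow H/H_T\bigr).
\]
This is a normal subgroup of $G$, and $G_{d+1}/G_{d+2}$ is
torsion-free abelian. Continue the sequence up to $G_{n+1}$ with
standard terms.

All marked curves lie in $G_{d+1}$. We say that one \emph{survives} if
it is not in $G_{d+2}$. By (L3) and~\eqref{eq:table}, no marked curve
with $s\notin I$ survives. For $s\in I$, the curves $\beta_s$ and
$\alpha_s^*$ do not survive if $T=S$, and the curves $\alpha_s$ and
$\beta_s^*$ do not survive if $T=\bar S$. Therefore the seeds of the
surviving curves all have the same $\rho_0$, equal to $\rho_0(J_i)$ or
to $-\rho_0(J_i)$. By the choice of $T$, the number $\nu$ of surviving
curves is at least $a_i/2$.

Consider a marked curve $\gamma_{d+1}$, and let
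$\gamma_{d+1},\gamma_{d+2},\dots,\gamma_n$ be the meridians of the $k$
nested exteriors belonging to it. Thus $\gamma_n$ is the meridian of
its seed. For $j\ge d+2$, the curve $\gamma_j$ is the copy of $\eta$
in the exterior with meridian $\gamma_{j-1}$, so its Blanchfield
self-pairing there is nonzero. Lemma~\ref{lem:depth} now gives the
following, by induction on $j$. We always have $\gamma_j\in G_j$. If
$\gamma_{d+1}$ does not survive, then $\gamma_j\in G_{j+1}$. If
$\gamma_{d+1}$ survives, then $\gamma_j\notin G_{j+1}$. In particular,
the meridian of the seed is nontrivial in $\Gamma_{n+1}$ exactly when
the marked curve survives.

\medskip\noindent
\emph{Step 4. The $\rho$-invariant.}

Let $\phi\colon\pi_1(M)\to\Gamma_{n+1}$ be induced by inclusion.
By~(B), $\rho(M,\phi)=0$. The group of each seed maps into $G_n$, so
its image under $\phi$ is abelian. We may therefore remove the seeds
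one at a time using~(C). This gives
\[
0=\rho(M,\phi)=\rho(M_{N'},\phi')\pm\nu\rho_0(J_i),
\]
where $N'=\sum a_mN(m,\text{unknot})$ and $\phi'$ is some homomorphism
defined on $\pi_1(M_{N'})$. By (D) and~\eqref{eq:weights},
\[
\frac{a_i}2\,\rho_0(J_i)\le\nu\rho_0(J_i)\le C\,c(N')
\le C\sum_m|a_m|c_m\le2^iC\,a_ic_i.
\]
This contradicts~\eqref{eq:large}.
\end{proof}

We can now prove Theorem~\ref{thm:reversal}. Take $d=0$, so that
$N_m=K_m\cs -K_m^r$. The knots $K_m$ are $(n)$-solvable by
Lemma~\ref{lem:solvable}. Suppose that a nontrivial linear combination
$N$ of the $N_m$ had a rational $(n.5)$-solution. Every $t_s$ would be
the class of the meridian of $N$ in the infinite cyclic group
$\Gamma_1$. This class is nontrivial, so it is not conjugate to its
inverse. This contradicts Lemma~\ref{lem:main}.

\section{Positive mutation and the $\rho$-invariants}
\label{sec:mutation}

In this section $d=1$ and $n\ge2$, so that $N_m=D(K_m\cs -K_m^r)$. We
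first identify these knots as positive mutants.

\begin{lem}
\label{lem:mutant}
For any knot $K$, the knot $D(K\cs -K)$ is ribbon, and $D(K\cs -K^r)$
is obtained from it by one positive mutation.
\end{lem}

\begin{proof}
A ribbon concordance from the unknot to $K\cs -K$ induces one from the
ribbon knot $E\cs -E$ to $D(K\cs -K)$. This proves the first
assertion.

The knot $D(K\cs -K)$ is obtained by tying a band first into $K$ and
then into $-K$. Choose a ball which meets the Seifert surface exactly
in the part of the band tied into $-K$. We may suppose that the ball
is round, and that the band enters at the bottom and leaves at the
top, lying in a fixed vertical plane near both ends. The knot meets
the boundary sphere in the four corners of a rectangle in this plane.
The two edges of the band are oppositely oriented, so the two incoming
points are diagonally opposite.

Rotate the ball through $\pi$ about the axis perpendicular to the
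plane. This rotation interchanges the two incoming points, so it is a
positive mutation. It preserves the zero framing of the band and
interchanges its two ends. Hence this part of the band is now tied
into the reverse of $-K$, and the new knot is $D(K\cs -K^r)$.
\end{proof}

By Lemmas~\ref{lem:solvable} and~\ref{lem:mutant}, each $N_m$ is an
$(n)$-solvable positive mutant of a ribbon knot. It remains to prove
independence. Suppose that a nontrivial linear combination $N$ of the
$N_m$ has a rational $(n.5)$-solution $V$, and keep the notation of
Section~\ref{sec:reversal}.

The element $t_s\in A=G_1/G_2$ is now represented by the copy $\eta_s$
of $\eta$ in $Z_s$. We have $A\subset H_1(V;\Q\Gamma_1)$, and
conjugation on $A$ is given by the action of $\Gamma_1$. So
Lemma~\ref{lem:main} provides $s,s'\in I$ and $g\in\Gamma_1$ such that
the cycle
\[
x=\eta_s+g\eta_{s'}
\]
vanishes in $H_1(V;\Q\Gamma_1)$. Let $x'$ be the cycle defined in the
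same way from parallel copies of the curves. By
Lemma~\ref{lem:integral}, $\lk(x,x')\in\Q\Gamma_1$.

Choose a generator $u$ of $\Gamma_1$ such that the meridian of $N$ is
$u^c$ with $c>0$, and write $g=u^e$. Both $Z_s$ and $Z_{s'}$ are
copies of the exterior of $N_i$ with the same orientation, and they
are disjoint if $s\ne s'$. By (L1) and (L2), modulo $\Q[u^{\pm1}]$ we
have
\[
\lk(x,x')\equiv
\begin{cases}
2\,w(u^c)&\text{if }s\ne s',\\
(1+u^e)(1+u^{-e})\,w(u^c)&\text{if }s=s'.
\end{cases}
\]
The function $w(u^c)$ has a pole at a positive real value of $u$, and
the factor in front of it is positive there in both cases. Hence
$\lk(x,x')\notin\Q[u^{\pm1}]=\Q\Gamma_1$. This contradiction proves
Theorem~\ref{thm:mutation}.

We remark that the last step depends on the choice of $E$. If the
trefoil were used instead, then $t^3$ would act as $-1$ on its
Alexander module, each $t_s$ would be conjugate to its own inverse,
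and Lemma~\ref{lem:main} would give no information. We also remark
that the construction uses one level of the filtration to convert a
reversal into a positive mutation. This is the reason for the
hypothesis $n\ge2$ in Theorem~\ref{thm:mutation}.

\end{document}
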